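\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Warped cones of non-free actions and proper affine isometric actions on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The warped cone of a free linearizable action is known to admit a fibred coarse embedding into an $L_p$-space if and only if the acting group admits a proper affine isometric action on an $L_p$-space. We study this equivalence without freeness. Let $\Gamma$ be a finitely generated group of isometries of a closed connected manifold, and let $N$ be the subgroup generated by the elements having a fixed point. We show that the equivalence holds whenever $N$ is virtually abelian. If $\Gamma$ has a spectral gap, for instance if it has algebraic entries, this is the exact range: in all other cases there is no fibred coarse embedding into any $L_p$-space, $1\leq p<\infty$. For asymptotic embeddings into Hilbert space, we prove equivalence with the Haagerup property assuming only that each stabilizer is virtually abelian, and this condition is again necessary for groups with algebraic entries.
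\end{abstract}

\section{Introduction}

The warped cone $\cO_\Gamma(M)$ of J. Roe \cite{Roe} is an unbounded metric space whose coarse geometry records an action of a finitely generated group $\Gamma$ on a compact space $M$. Actions with a spectral gap give warped cones which do not coarsely embed into any $L_p$-space, as shown by P. Nowak and D. Sawicki \cite{NS}, and whose level sets are expanders, as shown by F. Vigolo \cite{Vig1}.

Some of these spaces still admit a {\em fibred coarse embedding}, a notion due to X. Chen, Q. Wang and G. Yu \cite{CWY}. For box spaces, such embeddings correspond to proper affine isometric actions of the group \cite{CWW,Arnt}. For warped cones, the same correspondence was found by Q. Wang and Z. Wang \cite{WW} and by D. Sawicki and J. Wu \cite{SW}. If the action is free and linearizable in a Hilbert space, then $\cO_\Gamma(M)$ admits a fibred coarse embedding into an $L_p$-space if and only if $\Gamma$ acts properly by affine isometries on an $L_p$-space. This covers dense subgroups of compact groups \cite[Theorem 5.1]{WW} and all free isometric actions on closed manifolds.

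Much less is known about non-free actions. Sawicki and Wu gave counterexamples in which a non-amenable group has a global fixed point. On the other hand, \cite[Theorem 3.2]{WW} is stated for all linearizable actions with one dense free orbit, although its proof uses freeness on all of $M$.

In this paper we show that the deciding object is the {\em elliptic subgroup} $N$, generated by all elements of $\Gamma$ which have a fixed point. Our main result, Theorem \ref{main}, says the following. Let $\Gamma$ be a finitely generated group of isometries of a closed connected manifold $M$, with a spectral gap in the sense of Definition \ref{gapdef}. Then, for $1\leq p<\infty$,
\[
\begin{array}{c}
\cO_\Gamma(M)\text{ admits a fibred coarse}\\ \text{embedding into an $L_p$-space}
\end{array}
\Longleftrightarrow
\begin{array}{c}
\Gamma\text{ acts properly on an $L_p$-space}\\ \text{and $N$ is virtually abelian.}
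\end{array}
\]
The spectral gap is used only to prove that $N$ is virtually abelian. It is known for groups with algebraic entries and is conjectured to hold always; we have not been able to dispense with it. It follows that a dense free orbit is not sufficient, even when all stabilizers are cyclic.

Section 3 constructs the fibred coarse embeddings, for linearizable actions on general compact spaces and for general Banach spaces. Section 4 proves the converse. It starts from a phenomenon found by Vigolo \cite{Vig2} in his computation of discrete fundamental groups: elements with fixed points give coarsely contractible loops in the level sets. In Section 5 we show that this obstruction disappears for the asymptotic embeddings of R. Willett \cite{Will}, where it is enough that each stabilizer be amenable. Section 6 assembles the results for manifolds and gives examples, and Section 7 treats higher index problems.

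\section{Warped cones and elliptic elements of transformation groups}

Throughout, $\Gamma$ is a finitely generated group with a word length $|\cdot|$. Banach spaces are real, isometries between them are bijective, and a {\em proper action} on a Banach space is a metrically proper action by affine isometries. A {\em control function} is a non-decreasing unbounded function $[0,\infty)\to[0,\infty)$.

\begin{definition}[\cite{Roe,WW}]
A {\em linearized action} $(\Gamma,M)$ consists of an orthogonal representation of $\Gamma$ on a Hilbert space and a non-empty compact invariant subset $M$ of its unit sphere. The {\em warped cone} $\cO_\Gamma(M)$ is the set $\cO M=\{tx: t\geq1,\ x\in M\}$ with the metric
$$\delta(u,v)=\min_{\gamma\in\Gamma}\big(|\gamma|+\|\gamma u-v\|\big).$$
\end{definition}

\begin{definition}
An element of $\Gamma$ is {\em elliptic} if it fixes a point of $M$. The {\em elliptic subgroup} $N$ is the subgroup generated by the elliptic elements. It is normal in $\Gamma$.
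\end{definition}

We shall use the straightening of the warped cone introduced in \cite{SW}. This is the space $Y=\Gamma\times\cO M$ with the metric
$$d\big((g,u),(h,v)\big)=|g^{-1}h|+\|u-v\|$$
and the isometric action $\gamma(g,u)=(\gamma g,\gamma u)$. For a subgroup $\Lambda\leq\Gamma$, put $d_\Lambda(y,y')=\min_{\lambda\in\Lambda}d(y,\lambda y')$. The fibres of the map $q(g,u)=g^{-1}u$ are the $\Gamma$-orbits, and $\delta(qy,qy')=d_\Gamma(y,y')$. For $y\in Y$ and $r\geq0$, let
$$\Lambda_r(y)=\big\langle\gamma\in\Gamma: d(y,\gamma y)\leq r\big\rangle .$$
Clearly
\begin{equation}\label{Lr}
\Lambda_r(\gamma y)=\gamma\Lambda_r(y)\gamma^{-1},\qquad \Lambda_r(y)\subset\Lambda_{r+2d(y,y')}(y').
\end{equation}

\begin{lemma}\label{fix}
For every $r$ there is $t(r)$ such that $\Lambda_r(y)$ fixes a point of $M$ whenever $\|qy\|\geq t(r)$.
\end{lemma}

\begin{proof}
By (\ref{Lr}) we may take $y=(e,tx)$, so that $d(y,\gamma y)=|\gamma|+t\|\gamma x-x\|$. If a subset $\Sigma$ of the ball of radius $r$ in $\Gamma$ has no common fixed point, then $\varepsilon_\Sigma=\min_{x\in M}\max_{\gamma\in\Sigma}\|\gamma x-x\|$ is positive. Take $t(r)$ larger than the finitely many numbers $r/\varepsilon_\Sigma$.
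\end{proof}

\subsection{Groups of isometries and spectral gaps}

Let $M$ be a closed connected Riemannian manifold and let $\Gamma$ be a subgroup of its isometry group. The closure $G$ of $\Gamma$ is a compact Lie group, with identity component $G^0$. By \cite{Mostow}, $M$ embeds smoothly and equivariantly into the unit sphere of a finite dimensional orthogonal representation of $G$. We regard $(\Gamma,M)$ as a linearized action in this way; up to bi-Lipschitz equivalence this gives the usual warped cone. We give $M$ the induced Riemannian metric and its normalized volume. The fixed set of a non-trivial isometry is a null set, so almost every point has trivial stabilizer in $\Gamma$.

A finite family $(k_s)_{s\in S}$ in a compact group $K$ has a {\em spectral gap} if there is $\kappa>0$ such that
$$\kappa^2\|\xi\|^2\leq\sum_{s\in S}\|k_s\xi-\xi\|^2$$
for every unitary representation of $K$ and every vector $\xi$ orthogonal to the invariant vectors. It is equivalent to require this for $L_2(K)$ alone.

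\begin{definition}\label{gapdef}
We say that $\Gamma$ {\em has a spectral gap} if the image of a finite generating set of $\Gamma\cap G^0$ in the semisimple group $G^0/Z(G^0)$ has a spectral gap. We say that $\Gamma$ {\em has algebraic entries} if, in some faithful real matrix representation of $G$, the entries of all elements of $\Gamma$ are algebraic numbers.
\end{definition}

The next theorem is due to J. Bourgain and A. Gamburd for $\mathrm{SU}(2)$, to Y. Benoist and N. de Saxc\'e for simple groups, and to W. He and N. de Saxc\'e in general.

\begin{theorem}[\cite{BG}, {\cite[Theorem 1.2]{BdS}}, {\cite[Theorem 1.4]{HdS}}]\label{alg}
Let $K$ be a compact connected semisimple Lie group. If a finite family generates a dense subgroup of $K$, and its adjoint matrices have algebraic entries in some basis of the Lie algebra, then it has a spectral gap.
\end{theorem}

Suppose that $\Gamma$ has algebraic entries. The closure of a subgroup of $\Gamma$ is its real Zariski closure, so its Lie algebra has a basis of matrices with algebraic entries, as does the derived algebra. Thus Theorem \ref{alg} shows that $\Gamma$ has a spectral gap. It also applies to every finitely generated subgroup of $\Gamma$ whose closure is connected and semisimple.

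\section{Fibred coarse embeddability of warped cones over non-free actions}

\begin{definition}[\cite{CWY}]\label{fce}
A metric space $(X,\delta)$ admits a {\em fibred coarse embedding} into a Banach space $E$ if there are Banach spaces $E_x$, points $s(x)\in E_x$ $(x\in X)$ and control functions $\rho_\pm$ with the following property. For each $R>0$ there is a bounded set $X_0$ such that every $C\subset X\setminus X_0$ of diameter less than $R$ carries affine isometries $t_C(x):E_x\to E$ $(x\in C)$, and
\begin{itemize}
\item[(1)] $\rho_-(\delta(x,y))\leq\|t_C(x)s(x)-t_C(y)s(y)\|\leq\rho_+(\delta(x,y))$ for $x,y\in C$;
\item[(2)] for two such sets $C,C'$, the map $t_C(x)t_{C'}(x)^{-1}$ does not depend on $x\in C\cap C'$.
\end{itemize}
\end{definition}

This section is devoted to the following theorem. Free actions are the case $N=\{e\}$, in which its first hypothesis is vacuous.

\begin{theorem}\label{suff}
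Let $(\Gamma,M)$ be a linearized action with elliptic subgroup $N$, and let $1\leq p<\infty$. Suppose that
\begin{itemize}
\item[(1)] some finite index subgroup $\Gamma_1\leq\Gamma$ has a homomorphism $\tau:\Gamma_1\to\Z^k$ which is injective on $N\cap\Gamma_1$;
\item[(2)] $\Gamma$ acts properly on a Banach space $E$.
\end{itemize}
Then $\cO_\Gamma(M)$ admits a fibred coarse embedding into the $\ell_p$-sum of a Hilbert space and finitely many copies of $E$. If $E$ is an $L_p$-space, it admits a fibred coarse embedding into an $L_p$-space.
\end{theorem}

We need to divide a Hilbert space embedding by a group without losing its symmetries. Call a pseudometric $D$ {\em Hilbertian} if $D(y,y')=\|f(y)-f(y')\|$ for a map $f$ into a Hilbert space. The uniformity in the next lemma will matter in Section 5.

\begin{lemma}\label{period}
For every $A\geq1$ there is a control function $\theta$ with the following property. Let a countable amenable group $\Lambda$ act on a set $Y$, preserving a Hilbertian pseudometric $D$, and suppose that
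$$\#\{\lambda\in\Lambda: D(y,\lambda y)\leq r\}\leq A(1+r)^A\qquad(y\in Y,\ r\geq0).$$
Put $D_\Lambda(y,y')=\min_\lambda D(y,\lambda y')$ and
\begin{gather*}
P_\varepsilon(y,y')=\sum_{\lambda\in\Lambda}e^{-\varepsilon D(y,\lambda y')},\qquad
\Phi_\varepsilon(y,y')=\frac{P_\varepsilon(y,y')}{\sqrt{P_\varepsilon(y,y)P_\varepsilon(y',y')}},\\
\psi=\sum_{j\geq1}\big(1-\Phi_{2^{-j}}\big).
\end{gather*}
Then $\psi$ is a conditionally negative definite kernel, it is $\Lambda$-invariant in each variable, and $\theta(D_\Lambda)\leq\psi\leq D_\Lambda$.
\end{lemma}

\begin{proof}
If $D(y,\lambda y')$ and $D(y,\lambda'y')$ are at most $r$, then $D(y',\lambda^{-1}\lambda'y')\leq2r$. Hence at most $A(1+2r)^A$ elements satisfy $D(y,\lambda y')\leq r$. Consequently $P_{\varepsilon/2}\leq C_\varepsilon$ for a constant $C_\varepsilon\geq1$ depending only on $A$ and $\varepsilon$, and
$$P_\varepsilon\leq C_\varepsilon e^{-\varepsilon D_\Lambda/2}.$$
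The kernel $P_\varepsilon$ is symmetric and invariant in each variable, and $P_\varepsilon(y,y)\geq1$. By Schoenberg's theorem $e^{-\varepsilon D}$ is positive definite. For a right F\o lner sequence $(F_i)$, the positive definite kernels
$$\frac1{|F_i|}\sum_{a,b\in F_i}e^{-\varepsilon D(ay,by')}=\sum_\lambda\frac{|F_i\cap F_i\lambda^{-1}|}{|F_i|}\,e^{-\varepsilon D(y,\lambda y')}$$
converge pointwise to $P_\varepsilon$. Thus $\Phi_\varepsilon$ is positive definite and equals $1$ on the diagonal.

The triangle inequality gives $P_\varepsilon(y,y')\geq e^{-\varepsilon D(y,y')}P_\varepsilon(y,y)$, and likewise with $P_\varepsilon(y',y')$. By invariance we may replace $D$ here by $D_\Lambda$. Therefore
$$e^{-\varepsilon D_\Lambda}\leq\Phi_\varepsilon\leq\min\{1,\,C_\varepsilon e^{-\varepsilon D_\Lambda/2}\}.$$
The lemma follows, with $\theta(r)=\sum_{j\geq1}\max\{0,\,1-C_{2^{-j}}e^{-2^{-j-1}r}\}$.
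\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Put $N_1=N\cap\Gamma_1$. This is an abelian subgroup of finite index in $N$.

\medskip
{\bf Claim 1.} The group $\Gamma/N$ acts properly on a finite $\ell_p$-sum $E^l$.

Choose $B\leq\Z^k$ such that $B\cap\tau(N_1)=0$ and $B+\tau(N_1)$ has finite index. Then $\Gamma_2=\tau^{-1}(B)$ meets $N$ trivially, and $\Gamma_2N_1=\tau^{-1}(B+\tau(N_1))$ has finite index in $\Gamma$. So $\Gamma_2$ embeds with finite index in $\Gamma/N$. Inducing its proper action on $E$ proves the claim. We denote by $b:\Gamma\to E^l$ the orbit map of the origin.

\medskip
{\bf Claim 2.} There are a Banach space $E'$ of the required form, an affine isometric action $\alpha$ of $\Gamma$ on $E'$ which is trivial on $N$, and an equivariant map $f:Y\to E'$, such that for some control functions
$$\rho_-(d_N(y,y'))\leq\|f(y)-f(y')\|\leq\rho_+(d_N(y,y')).$$

Induce the translation action $\tau$ of $\Gamma_1$ on $\R^k$ to an action of $\Gamma$ on a Euclidean space, and let $\chi$ be the orbit map of the origin. Then $\|\chi(n)\|\geq\|\tau(n)\|$ for $n\in N_1$. Hence every left coset of $N_1$ contains at most $(1+4r)^k$ elements $h$ with $\|\chi(h)\|\leq r$. The Hilbertian pseudometric
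$$D\big((g,u),(h,v)\big)=\big(\|\chi(g)-\chi(h)\|^2+\|u-v\|^2\big)^{1/2}$$
is $\Gamma$-invariant, and $D(y,ny)\geq\|\chi(g^{-1}ng)\|$ for $y=(g,u)$. Since $N$ is normal, Lemma \ref{period} applies to $N$ and $D$, and the resulting kernel satisfies $\psi(\gamma y,\gamma y')=\psi(y,y')$ for all $\gamma\in\Gamma$.

Write $\psi(y,y')=\|\Theta(y)-\Theta(y')\|^2$, where the affine span of $\Theta(Y)$ is dense in a Hilbert space $H'$. Then $\Theta$ is equivariant for a unique affine isometric action of $\Gamma$, and $N$ acts trivially. If $E$ is an $L_p$-space, we use the Gaussian construction to embed $H'$ isometrically and $\Gamma/N$-equivariantly into an $L_p$-space, and replace $H'$ by that space. Put $E'=E^l\oplus_pH'$ and $f(g,u)=(b(g),\Theta(g,u))$.

The upper bound holds because $f$ is $N$-invariant, $b$ and $\chi$ are Lipschitz, and $\psi\leq D$. For the lower bound, suppose that $\|f(y)-f(y')\|\leq r$. We may assume $y=(e,u)$. After moving $y'=(h,v)$ by an element of $N$, Lemma \ref{period} gives $D(y,y')\leq r'$, with $r'$ depending only on $r$. Thus $\|u-v\|\leq r'$, $\|\chi(h)\|\leq r'$ and $\|b(h)\|\leq r$. The last inequality confines $h$ to finitely many cosets of $N$, and the second leaves finitely many possibilities in each coset. So $d_N(y,y')$ is bounded in terms of $r$, which proves the claim.

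\medskip
Now put $E_u=E'$ and $s(u)=f(e,u)$. Given $R$, let $X_0=\{u:\|u\|<t(4R)\}$. By Lemma \ref{fix}, an element of $\Gamma$ which moves a point outside $q^{-1}(X_0)$ by at most $4R$ lies in $N$. Let $C$ be a set of diameter less than $R$ disjoint from $X_0$. Fix $u_0\in C$, and for $u\in C$ choose $\gamma^C_u\in\Gamma$ such that the point $y^C_u=\gamma^C_u(e,u)$ is within distance $R$ of $(e,u_0)$. Define $t_C(u)=\alpha(\gamma^C_u)$, so that $t_C(u)s(u)=f(y^C_u)$.

{\it Condition (1) of Definition \ref{fce}.} For $u,v\in C$, choose $\gamma$ with $d(y^C_u,\gamma y^C_v)=\delta(u,v)$. It moves $y_v^C$ by at most $3R$, so $\gamma\in N$. Hence $d_N(y^C_u,y^C_v)=\delta(u,v)$, and Claim 2 applies.

{\it Condition (2) of Definition \ref{fce}.} For $u\in C\cap C'$ put $g_u=\gamma^C_u(\gamma^{C'}_u)^{-1}$, so that $g_uy^{C'}_u=y^C_u$. If also $v\in C\cap C'$, then
$$d(g_uy^{C'}_v,g_vy^{C'}_v)\leq d(y^{C'}_v,y^{C'}_u)+d(y^C_u,y^C_v)\leq4R.$$
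Thus $g_u^{-1}g_v\in N$ and $\alpha(g_u)=\alpha(g_v)$, as required.
\end{proof}

\section{From fibred coarse embeddings to the elliptic subgroup}

We turn to the converse direction. Part (1) of the next theorem is known \cite{SW}, and in the free case it is \cite[Theorem 4.1]{WW}. It comes out of our argument on the way to part (2).

\begin{theorem}\label{nec}
Let $\Gamma$ be a finitely generated group of isometries of a closed connected Riemannian manifold $M$, and let $1\leq p<\infty$. Suppose that $\cO_\Gamma(M)$ admits a fibred coarse embedding into a Banach space $E$.
\begin{itemize}
\item[(1)] The group $\Gamma$ acts properly on an ultrapower of $L_p(M;E)$.
\item[(2)] If $E$ is an $L_p$-space and $\Gamma$ has a spectral gap, then the elliptic subgroup is virtually abelian.
\end{itemize}
\end{theorem}

Let $\widetilde M$ be the universal cover of $M$, with Riemannian distance $d$, deck group $\Delta$ and a relatively compact Borel fundamental domain $\mathcal D$. Let $\widetilde G$ and $\widetilde\Gamma$ be the groups of all lifts of elements of $G$ and $\Gamma$. A bar denotes projection to $M$ or to $G$. We write $|g|=|\bar g|$ for $g\in\widetilde\Gamma$, and $\delta_t(x,y)=\delta(t\bar x,t\bar y)$ for $x,y\in\widetilde M$. Note that $\delta_t(x,y)\leq|g|+t\,d(gx,y)$.

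The first lemma joins the local trivializations into one map. Its property (b) is the counterpart, for fibred coarse embeddings, of Vigolo's observation \cite{Vig2}.

\begin{lemma}\label{mono}
Under the hypotheses of Theorem \ref{nec} there are control functions $\rho_\pm$ with the following property. For every $R\geq1$ and all sufficiently large $t$, there are a Borel map $F:\widetilde M\to E$, taking finitely many values on $\mathcal D$, and affine isometries $\alpha(g)$ of $E$ for $g\in\widetilde\Gamma$, $|g|\leq R$, such that
\begin{itemize}
\item[(a)] $\alpha(gh)=\alpha(g)\alpha(h)$ if $|g|+|h|\leq R$;
\item[(b)] $\alpha(g)=\mathrm{id}$ if $g$ fixes a point of $\widetilde M$;
\item[(c)] $F(gx)=\alpha(g)F(x)$ for $g\in\Delta$;
\item[(d)] $\rho_-(\delta_t(x,y))\leq\|\alpha(g)F(x)-F(y)\|\leq\rho_+(\delta_t(x,y))$ if $t\,d(gx,y)\leq R$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Definition \ref{fce} at the scale $10R$, and take $t$ so large that $tM$ misses $X_0$. Write $E_x$, $s(x)$ and $t_C(x)$ for the data at $t\bar x$. If $\delta_t(x,y)<10R$, the affine isometry
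$$T_{x,y}=t_C(x)^{-1}t_C(y):E_y\to E_x$$
is independent of the set $C$ containing $t\bar x$ and $t\bar y$. It is the identity if $\bar x=\bar y$. Moreover, $T_{x,y}T_{y,z}=T_{x,z}$ on sets of $\delta_t$-diameter less than $10R$.

Fix $o\in\widetilde M$ and identify $E_o$ with $E$. Cut a path from $o$ to $x$ into arcs of diameter less than $1/t$, at points $o=x_0,\dots,x_j=x$, and put
$$P(x)=T_{x_0,x_1}\cdots T_{x_{j-1},x_j}:E_x\to E.$$
This product is unchanged by refining the subdivision. Cutting a homotopy into small squares shows that it depends only on the homotopy class of the path, and so only on $x$. Following a minimizing geodesic, we get $P(y)=P(x)T_{x,y}$ when $t\,d(x,y)\leq R$. Define
$$F(x)=P(x)s(x),\qquad \alpha(g)=P(gx)\,T_{gx,x}\,P(x)^{-1}.$$
For $x'$ close to $x$ we have $T_{gx,gx'}T_{gx',x'}T_{x',x}=T_{gx,x}$. Thus the expression for $\alpha(g)$ is locally constant in $x$, and hence constant. Computing $\alpha(h)$ at $x$ and $\alpha(g)$ at $hx$ gives (a). Computing $\alpha(g)$ at a fixed point gives (b), and (c) is immediate. In the situation of (d) we have $\alpha(g)F(x)=P(y)T_{y,x}s(x)$, so (d) is condition (1) of Definition \ref{fce}.

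Finally, partition $\mathcal D$ into finitely many Borel sets of diameter at most $1/t$. Replace $F$ on each of them by one of its values there, and extend by (c). This moves $F$ by at most $\rho_+(1)$, so (d) persists after changing the control functions by $2\rho_+(1)$.
\end{proof}

The second lemma uses the spectral gap. The isometries $a_s$ in it are arbitrary apart from the way they normalize $K$. This freedom is needed because we have no information about $\alpha$ on non-elliptic elements.

\begin{lemma}\label{rigid}
Let $K$ be a compact connected semisimple Lie group, and let $(k_s)_{s\in S}$ be a finite family in $K$ whose image in $K/Z(K)$ has a spectral gap. Let $m\in K$, let $K_1$ be a simple factor of $K$ not centralized by $m$, and let $1\leq p<\infty$. There is a constant $C$ with the following property. If $\lambda$ is a continuous affine isometric action of $K$ on an $L_p$-space, and $a_s$ are affine isometries satisfying $a_s\lambda(k)a_s^{-1}=\lambda(k_skk_s^{-1})$ for $k\in K$, then every point $F$ satisfies
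$$\sup_{k\in K_1}\|\lambda(k)F-F\|\leq C\Big(\|\lambda(m)F-F\|+\sum_{s\in S}\|a_sF-F\|\Big).$$
\end{lemma}

\begin{proof}
Choose $X$ in the Lie algebra of $K_1$ with $\Ad(m)X\neq X$. The curve $r\mapsto\exp(rX)\,m\exp(-rX)\,m^{-1}$ lies in $K_1$, and the tangent vectors at $e$ of its $K_1$-conjugates span the Lie algebra of $K_1$. By the inverse function theorem and compactness, there is $\ell$ such that every element of $K_1$ is a product of at most $\ell$ conjugates of $m^{\pm1}$.

\medskip
{\bf Claim.} Let $\sigma$ be a unitary representation of $K$ with no non-zero $K_1$-invariant vector, and let $U_s$ be unitaries with $U_s\sigma(k)U_s^{-1}=\sigma(k_skk_s^{-1})$. Then every vector $\xi$ satisfies $\|\xi\|\leq C_0\varepsilon$, where
$$\varepsilon^2=\|\sigma(m)\xi-\xi\|^2+\sum_s\|U_s\xi-\xi\|^2$$
and $C_0$ depends only on $\ell$ and on the gap $\kappa$.

The operators $\sigma(k_s)^{-1}U_s$ commute with $\sigma$, so it suffices to treat one isotypic component. We regard it as a space of Hilbert--Schmidt operators with values in an irreducible representation $V$. Then $\sigma(k)\xi=k\xi$ and $U_s\xi=k_s\xi w_s$ for certain unitaries $w_s$. Put $Q=(\xi\xi^*)^{1/2}\in\operatorname{End}(V)$. In the Hilbert--Schmidt norm,
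$$\|Q\|=\|\xi\|,\qquad\|(m-I)Q\|=\|(m-I)\xi\|\leq\varepsilon .$$
The Araki--Yamagami inequality $\big\|\,|T|-|T'|\,\big\|\leq\sqrt2\,\|T-T'\|$ for this norm \cite{AY} gives
$$\|k_sQk_s^{-1}-Q\|\leq\sqrt2\,\|U_s\xi-\xi\|.$$
The conjugation action on $\operatorname{End}(V)$ factors through $K/Z(K)$, and its invariant vectors are the scalars. Hence $\|Q-cI\|\leq\sqrt2\,\varepsilon/\kappa$ for some scalar $c$. Since $\int_{K_1}k\,dk=0$ on $V$, we have
$$\|I\|\leq\sup_{k\in K_1}\|k-I\|\leq\ell\,\|m-I\|.$$
Therefore $\|cI\|\leq\ell\,\|c(m-I)\|\leq\ell\,(\varepsilon+2\|Q-cI\|)$, and the claim follows.

\medskip
We pass to $L_p$ by the method of \cite[Section 4]{BFGM}. Let $\sigma(k)$ and $U_s$ now be the linear parts of $\lambda(k)$ and $a_s$. The map $\Pi F=\int_{K_1}\lambda(k)F\,dk$ is $1$-Lipschitz and commutes with $\lambda(m)$ and all $a_s$. So the vector $\xi=F-\Pi F$ satisfies $\int_{K_1}\sigma(k)\xi\,dk=0$ and
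$$\|U_s\xi-\xi\|\leq2\|a_sF-F\|,\qquad\|\sigma(m)\xi-\xi\|\leq2\|\lambda(m)F-F\|.$$
Also $\|\lambda(k)F-F\|\leq2\|\xi\|$ for $k\in K_1$. If the lemma failed, normalizing would give a sequence of such linear data and unit vectors $\xi_i$, with zero average over $K_1$, whose displacements under $\sigma(m)$ and all $U_s$ tend to zero.

The Mazur map $\xi\mapsto\operatorname{sgn}(\xi)|\xi|^{p/2}$ is a uniform homeomorphism between the unit spheres of $L_p$ and $L_2$, with moduli depending only on $p$. It conjugates linear isometries to linear isometries. Indeed, for $p\neq2$ the isometries of $L_p$ preserve disjointness of supports, so their conjugates are linear on simple functions. Let $\eta_i$ be the image of $\xi_i$. After complexifying, the claim shows that the component of $\eta_i$ orthogonal to the $K_1$-invariant vectors tends to zero. Applying the inverse Mazur map, we obtain $\sup_{k\in K_1}\|\sigma(k)\xi_i-\xi_i\|\to0$. This is impossible for unit vectors with zero average.
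\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
Take $R,t,F,\alpha$ as in Lemma \ref{mono}. Let $\cX$ be the affine space of strongly measurable maps $\widetilde M\to E$ which satisfy (c) and are $p$-integrable on $\mathcal D$. Restriction to $\mathcal D$ identifies $\cX$ with $L_p(M;E)$. For $F_1,F_2\in\cX$, the function $\|F_1(x)-F_2(x)\|$ descends to $M$, and its $L_p$-norm is their distance. By (a), the formula
$$(a_gF_1)(x)=\alpha(g)F_1(g^{-1}x)\qquad(|g|\leq R)$$
defines an affine isometry of $\cX$ which depends only on $\bar g$, and $a_{gh}=a_ga_h$ if $|g|+|h|\leq R$. By (d),
\begin{equation}\label{disp}
\Big(\int_M\rho_-\big(\delta(tx,t\bar gx)\big)^p\,dx\Big)^{1/p}\leq\|a_gF-F\|\leq\rho_+(|g|).
\end{equation}

(1) If $x$ has trivial stabilizer, then $\delta(tx,t\gamma x)=|\gamma|$ for all large $t$. Take $F$ as the origin of $\cX$, and let $R$ and $t$ tend to infinity. As in \cite{Arnt,WW}, the ultralimit is an affine isometric action of $\Gamma$. By (\ref{disp}) and Fatou's lemma, $\gamma$ moves the origin by at least $\rho_-(|\gamma|)$.

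(2) Suppose that $N$ is not virtually abelian. The identity component $\widetilde G^0$ covers $G^0$ and centralizes the discrete normal subgroup $\Delta$. Let $\mathfrak g$ be its Lie algebra, and let $K$ be the connected subgroup with Lie algebra $[\mathfrak g,\mathfrak g]$. It is normal in $\widetilde G$ and is compact by Weyl's theorem. Moreover, $\widetilde G^0=K\cdot Z(\widetilde G^0)$ and $K/Z(K)=G^0/Z(G^0)$.

Lift a finite generating set of $\Gamma\cap G^0$ to a set $S\subset\widetilde G^0$, and write $s=k_sz_s$ with $k_s\in K$ and $z_s$ central in $\widetilde G^0$. The group $\langle k_s: s\in S\rangle$ is dense in $K$. So is its commutator subgroup, which coincides with that of $\langle S\rangle$. Thus $\widetilde\Gamma\cap K$ is dense in $K$.

The kernel of the action of $G$ on $[\mathfrak g,\mathfrak g]$ is a compact group with abelian Lie algebra, so it is virtually abelian. Some elliptic element therefore lies outside this kernel. Choose a lift $n$ of it which fixes a point of $\widetilde M$. The map $g\mapsto gng^{-1}n^{-1}$ from $K$ to $K$ is continuous and non-constant, so its image is not contained in the finite group $Z(K)$. Hence there is $g\in\widetilde\Gamma\cap K$ such that
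$$m=(gng^{-1})\,n^{-1}\in\widetilde\Gamma\cap K$$
is not central in $K$. Fix a simple factor $K_1$ which $m$ does not centralize. Both $gng^{-1}$ and $n^{-1}$ have fixed points, so (a) and (b) give $\alpha(m)=\mathrm{id}$ for all large $R$.

Since $K$ centralizes $\Delta$, it acts continuously and isometrically on the $L_p$-space $\cX$ by $(\lambda(k)F_1)(x)=F_1(k^{-1}x)$. We have $a_s\lambda(k)a_s^{-1}=\lambda(k_skk_s^{-1})$, and $\lambda(m)=a_m$ because $\alpha(m)=\mathrm{id}$. Lemma \ref{rigid} and (\ref{disp}) now yield
\begin{equation}\label{bdd}
\sup_{k\in K_1}\|\lambda(k)F-F\|\leq C_1,
\end{equation}
where $C_1$ is independent of $R$ and $t$.

Fix a non-zero $X$ in the Lie algebra of $K_1$. It defines a non-zero Killing field $x\mapsto Xx$ on $M$. Given $r>0$, take $R\geq r\max_M\|Xx\|$ large and put $k=\exp(rX/t)$. Then $t\,d(x,kx)\leq R$ on $\widetilde M$. By (d) with $g=e$ and by (\ref{bdd}),
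$$\int_M\rho_-\big(\delta(tx,t\bar kx)\big)^p\,dx\leq C_1^p$$
for all large $t$. If $x$ has trivial stabilizer, then $\delta(tx,t\bar kx)\to r\|Xx\|$ as $t\to\infty$. By Fatou's lemma, $\int_M\rho_-(r\|Xx\|/2)^p\,dx\leq C_1^p$. Letting $r\to\infty$ gives a contradiction.
\end{proof}

\section{Asymptotic embeddability of warped cones with amenable stabilizers}

The obstruction of Section 4 comes from the transition isometries. The following weaker notion retains only the squared distances.

\begin{definition}[\cite{Will}]\label{asym}
A metric space $(X,\delta)$ is {\em asymptotically embeddable into Hilbert space} if there are control functions $\rho_\pm$ and a symmetric kernel $k$ on $X$, vanishing on the diagonal, such that
\begin{itemize}
\item[(1)] $\rho_-(\delta(u,v))\leq k(u,v)\leq\rho_+(\delta(u,v))$ for all $u,v\in X$;
\item[(2)] for every $R$ there is a bounded set $X_0$ such that $k$ is conditionally negative definite on each subset of $X\setminus X_0$ of diameter at most $R$.
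\end{itemize}
\end{definition}

A subset of a warped cone has {\em bounded geometry} if, for each $R$, its balls of radius $R$ have uniformly bounded cardinality. For an isometric action on a closed manifold, every $1$-separated subset has bounded geometry \cite[Proposition 1.10]{Roe}. A kernel on a maximal such subset pulls back to the whole cone along a Borel map moving points by at most $1$. So in that case the next theorem applies to $\cO_\Gamma(M)$ itself.

\begin{theorem}\label{asuff}
Let $(\Gamma,M)$ be a linearized action. Suppose that
\begin{itemize}
\item[(1)] $\Gamma$ is isomorphic to a group of complex matrices each of which is diagonalizable, for example to a subgroup of a compact Lie group;
\item[(2)] every point of $M$ has an amenable stabilizer;
\item[(3)] $\Gamma$ has the Haagerup property.
\end{itemize}
Then every subset $X\subset\cO_\Gamma(M)$ with bounded geometry is asymptotically embeddable into Hilbert space.
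\end{theorem}

We shall apply Lemma \ref{period} to all amenable subgroups at once, so we need a growth bound which is uniform over them. It comes from absolute values on the field of matrix entries, a tool familiar from \cite{Tits,GHW}.

\begin{lemma}\label{buse}
Let $\Gamma$ be a finitely generated group of diagonalizable complex matrices. There are a constant $A$ and, for every amenable subgroup $\Lambda$, a Hilbertian pseudometric $B_\Lambda$ on $\Gamma$, such that for all $\gamma,g,h\in\Gamma$ and $r\geq0$:
\begin{itemize}
\item[(i)] $B_{\gamma\Lambda\gamma^{-1}}(\gamma g,\gamma h)=B_\Lambda(g,h)$;
\item[(ii)] $B_\Lambda(g,h)\leq A|g^{-1}h|$;
\item[(iii)] $\#\{\lambda\in\Lambda:B_\Lambda(g,\lambda g)\leq r\}\leq A(1+r)^A$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix entries generate a finite extension of a purely transcendental field $\mathbb K=\mathbb Q(x_1,\dots,x_l)\subset\mathbb C$. Restriction of scalars preserves diagonalizability over $\overline{\mathbb K}$. We may therefore assume that $\Gamma\leq\mathrm{GL}_n(\Z[x_1,\dots,x_l][1/f])$ for a non-zero polynomial $f$.

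Let $\mathcal V$ be the finite set of absolute values on $\mathbb K$ consisting of the complex modulus, of $e^{\deg}$, and of $e^{-\operatorname{ord}_P}$ for the irreducible factors $P$ of $f$ in $\Z[x_1,\dots,x_l]$. Extend each of them to $\overline{\mathbb K}$. Suppose that every eigenvalue $z$ of some $\gamma\in\Gamma$ satisfies
\begin{equation}\label{small}
\log|z|_w<1/n\qquad(w\in\mathcal V).
\end{equation}
Each coefficient of its characteristic polynomial then has absolute value less than $e$, hence at most $1$, for every non-archimedean $w\in\mathcal V$. Such a coefficient is an integer, and its modulus is at most $2^ne$. So the characteristic polynomial belongs to a fixed finite set $\mathcal P$.

By \cite[Theorem 6.11]{Rag}, $\Gamma$ has a normal subgroup $\Gamma_1$ of finite index which is neat, that is, the eigenvalues of each of its elements generate a torsion-free group. Let $\Lambda$ be amenable. By the Tits alternative \cite{Tits} and the Lie--Kolchin theorem, it is virtually triangularizable. It has no non-trivial unipotent element, so it is virtually abelian. By neatness, an element of $\Gamma_1$ has the same eigenspaces as each of its positive powers. Hence $\Lambda_1=\Lambda\cap\Gamma_1$ is abelian.

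Decompose $\overline{\mathbb K}^n$ into the joint eigenspaces $U$ of $\Lambda_1$, and let $\lambda_U$ be the eigenvalue of $\lambda$ on $U$. Choose a non-zero $\omega_U\in\bigwedge^{\dim U}U$. Using the maximum norm in the standard coordinates of the exterior powers, define
$$\beta(g)=\big(\log\|g^{-1}\omega_U\|_w\big)_{U,w},\qquad B_\Lambda(g,h)=\|\beta(g)-\beta(h)\|_2.$$
The map $\beta$ takes values in a Euclidean space of dimension at most $n|\mathcal V|$, and $B_\Lambda$ does not depend on the choice of the $\omega_U$. Conjugating $\Lambda$ by $\gamma$ replaces $U$ by $\gamma U$, which gives (i). Property (ii) follows by bounding the norms of the generators of $\Gamma$ and their inverses on the exterior powers.

For $\lambda\in\Lambda_1$ we have $\beta(\lambda g)=\beta(g)-\tau(\lambda)$, where $\tau$ is the homomorphism $\tau(\lambda)=(\dim U\cdot\log|\lambda_U|_w)_{U,w}$. If $\|\tau(\lambda)\|_2<1/n$, then (\ref{small}) holds. Since $\Lambda_1$ is simultaneously diagonalizable, there are at most $n!\,|\mathcal P|$ such elements. The same bound holds for the preimage under $\tau$ of any set of diameter less than $1/n$. Covering a Euclidean ball by such sets proves (iii) for the elements of $\Lambda_1$. Finally, if $\lambda,\lambda'$ are counted in (iii) and lie in the same coset of $\Lambda_1$, then $B_\Lambda(g,\lambda^{-1}\lambda'g)\leq2r$ by (i). There are at most $[\Gamma:\Gamma_1]$ cosets, so (iii) follows.
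\end{proof}

\begin{proof}[Proof of Theorem \ref{asuff}]
Let $b$ be an orbit map of a proper action of $\Gamma$ on a Hilbert space. For an amenable subgroup $\Lambda$, apply Lemma \ref{period} to the $\Lambda$-invariant pseudometric on $Y$ given by
$$D\big((g,u),(h,v)\big)^2=\|b(g)-b(h)\|^2+\|u-v\|^2+B_\Lambda(g,h)^2.$$
We obtain conditionally negative definite kernels $\psi_\Lambda$, each $\Lambda$-invariant in both variables separately, with
\begin{equation}\label{psi}
\rho(d_\Lambda)\leq\psi_\Lambda\leq Cd_\Lambda,\qquad\psi_{\gamma\Lambda\gamma^{-1}}(\gamma y,\gamma y')=\psi_\Lambda(y,y').
\end{equation}
Here the constant $C$ and the control function $\rho$ do not depend on $\Lambda$.

\medskip
{\bf Claim.} If $L\geq2$ and $\Lambda_{2L}(y)$ is amenable, then $r\mapsto\Lambda_r(y)$ takes $O(\log L)$ values on $[0,2L]$, uniformly in $y$.

Suppose that $\Lambda_{r_0}(y)\subsetneq\dots\subsetneq\Lambda_{r_j}(y)$ with $r_j\leq 2L$. Choose $\lambda_i\in\Lambda_{r_i}(y)\setminus\Lambda_{r_{i-1}}(y)$ moving $y$ by at most $2L$. The $2^j$ products $\lambda_j^{\epsilon_j}\cdots\lambda_1^{\epsilon_1}$ with $\epsilon_i\in\{0,1\}$ are distinct, and each moves $y$ by at most $2jL$. By (ii) and (iii) of Lemma \ref{buse}, $2^j\leq A(1+2AjL)^A$. This proves the claim.

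\medskip
By Lemma \ref{fix} and hypothesis (2), there is a non-decreasing, unbounded, $1$-Lipschitz function $L:[1,\infty)\to[1/4,\infty)$ such that $\Lambda_{2L(\|qy\|)}(y)$ is amenable for every $y$. For $u,v\in X$, choose lifts $y,y'\in Y$ with $d(y,y')=\delta(u,v)$, and put
\begin{equation}\label{k0}
k_0(u,v)=\frac1{L(\|u\|)}\int_0^{L(\|u\|)}\psi_{\Lambda_r(y)}(y,y')\,dr .
\end{equation}
Define $k(u,u)=0$ and $k(u,v)=1+\frac12\big(k_0(u,v)+k_0(v,u)\big)$ for $u\neq v$. For the chosen lifts, $d_\Lambda(y,y')=\delta(u,v)$ for every subgroup $\Lambda$. So (\ref{psi}) gives condition (1) of Definition \ref{asym}.

For condition (2), fix $R\geq1$ and let $u_1,\dots,u_\nu$ be distinct points of $X$ forming a set of diameter at most $R$. Then $\nu$ is bounded in terms of $R$. Assume that $L_1=L(\|u_1\|)\geq3R$, and choose lifts $y_i$ with $d(y_1,y_i)\leq R$. The matrix
$$h_{ij}=\frac1{L_1}\int_0^{L_1}\psi_{\Lambda_r(y_1)}(y_i,y_j)\,dr$$
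is conditionally negative definite.

Call $r\in[3R,L_1]$ {\em good} if $\Lambda_{r-2R}(y_1)=\Lambda_{r+2R}(y_1)$. By the claim, the other points of $[0,L_1]$ form a set of measure $O(R\log L_1)$. For good $r$, (\ref{Lr}) shows that all the groups $\Lambda_r(y_i)$ coincide. By (\ref{Lr}) and (\ref{psi}), we may translate the lifts used to define $k_0(u_i,u_j)$ so that they are $y_i$ and $\gamma y_j$ for some $\gamma$. This $\gamma$ moves $y_j$ by at most $3R$, so it belongs to $\Lambda_r(y_j)$. Hence the integrands defining $k_0(u_i,u_j)$ and $h_{ij}$ agree at every good $r$ in their common range.

Both integrands are bounded by $2CR$, and $|L(\|u_i\|)-L_1|\leq R$. It follows that
$$|k_0(u_i,u_j)-h_{ij}|\leq\eta,\qquad \eta=O\big(R^2L_1^{-1}\log L_1\big).$$
For real numbers $c_i$ with sum zero, we obtain
$$\sum_{i,j}c_ic_jk(u_i,u_j)\leq\eta\Big(\sum_i|c_i|\Big)^2+\sum_{i\neq j}c_ic_j\leq(\eta\nu-1)\sum_ic_i^2 .$$
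This is non-positive once $\|u_1\|$ exceeds a bound depending only on $R$.
\end{proof}

For groups with algebraic entries, the condition on stabilizers cannot be weakened. The proof applies the spectral gap argument of \cite{NS} near a fixed point; compare the examples in \cite{SW}.

\begin{proposition}\label{anec}
Let $\Gamma$ be a finitely generated group of isometries of a closed connected Riemannian manifold $M$, with algebraic entries. If $\cO_\Gamma(M)$ is asymptotically embeddable into Hilbert space, then every stabilizer is virtually abelian.
\end{proposition}

\begin{proof}
Suppose that a stabilizer $\Gamma_x$ is not virtually abelian. The identity component of its closure has a non-trivial, connected, semisimple commutator subgroup $K$, in which $\Gamma_x\cap K$ is dense. The pairs generating a dense subgroup of $K$ form a non-empty open set. So some finite set $S\subset\Gamma_x\cap K$ generates a dense subgroup, and it has a spectral gap by Theorem \ref{alg}. The group $K$ acts faithfully on $T_xM$. Fix $v\in T_xM$ whose orbit has positive dimension.

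We may assume that the kernel is pulled back by a Borel map from a subset with bounded geometry. Given $a>0$, put $u=t\exp_x(av/t)$. For large $t$ we have $\|u-tx-av\|\leq1/2$, so the diameter of $Ku$ is bounded independently of $t$. For large $t$ the kernel is therefore conditionally negative definite on $Ku$. Thus $k(gu,g'u)=\|f(g)-f(g')\|^2$ for a finitely valued Borel map $f$ from $K$ to a Hilbert space. Since $\delta(sgu,gu)\leq|s|$, the spectral gap gives
$$\iint_{K\times K}\rho_-\big(\delta(gu,g'u)\big)\,dg\,dg'\leq2\kappa^{-2}\sum_{s\in S}\rho_+(|s|)=:C.$$

Fix $r>0$ and $g\in K$. The set of $g'$ with $\delta(gu,g'u)\leq r$ is covered by the sets $\{g':\|\gamma gu-g'u\|\leq r\}$ with $|\gamma|\leq r$. On each of these, $g'v$ ranges over a set of diameter at most $(2r+1)/a$. For large $a$ their total Haar measure is at most $1/2$, uniformly in $g$. Hence $\rho_-(r)\leq2C$ for every $r$, a contradiction.
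\end{proof}

\section{Finitely generated groups of isometries of closed manifolds}

We can now put the three preceding sections together.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated group of isometries of a closed connected Riemannian manifold $M$, let $N$ be its elliptic subgroup, and let $1\leq p<\infty$.
\begin{itemize}
\item[(1)] Suppose that $N$ is virtually abelian. Then $\cO_\Gamma(M)$ admits a fibred coarse embedding into an $L_p$-space if and only if $\Gamma$ acts properly on an $L_p$-space. The same holds for uniformly convex Banach spaces and for Banach spaces with non-trivial type.
\item[(2)] Suppose that $\Gamma$ has a spectral gap, as it does if it has algebraic entries. Then $\cO_\Gamma(M)$ admits a fibred coarse embedding into an $L_p$-space if and only if $N$ is virtually abelian and $\Gamma$ acts properly on an $L_p$-space.
\item[(3)] Suppose that all stabilizers are virtually abelian. Then $\cO_\Gamma(M)$ is asymptotically embeddable into Hilbert space if and only if $\Gamma$ has the Haagerup property.
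\item[(4)] Suppose that $\Gamma$ has algebraic entries. Then $\cO_\Gamma(M)$ is asymptotically embeddable into Hilbert space if and only if all stabilizers are virtually abelian and $\Gamma$ has the Haagerup property.
\end{itemize}
\end{theorem}

\begin{proof}
(1) We check the first hypothesis of Theorem \ref{suff}. The identity component $T$ of the closure of $N$ is a normal torus in $G^0$. It is therefore central, and $T\cap[G^0,G^0]$ is finite. By Selberg's lemma there is a torsion-free subgroup $\Gamma_1\leq\Gamma\cap G^0$ of finite index. Its image in $G^0/[G^0,G^0]$ is a finitely generated abelian group, and dividing by torsion gives $\tau:\Gamma_1\to\Z^k$. An element of $N\cap\ker\tau$ has a positive power in $T\cap[G^0,G^0]$, so it has finite order and is trivial. Now apply Theorems \ref{suff} and \ref{nec}(1), taking $p=2$ for the last two classes of Banach spaces.

(2) Combine (1) with Theorem \ref{nec}(2).

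(3) One direction is Theorem \ref{asuff}. Conversely, if an action is essentially free for an invariant probability measure, then asymptotic embeddability of its warped cone implies the Haagerup property; see \cite[Proposition 4.3]{WW} or \cite[Theorem 3.1]{SW}.

(4) Combine (3) with Proposition \ref{anec}.
\end{proof}

\begin{corollary}\label{cor}
Let $\Gamma$ and $M$ be as in Theorem \ref{main}, and suppose that $\Gamma$ has a spectral gap.
\begin{itemize}
\item[(1)] Assume that the closure $G$ is connected, and that it is transitive on $M$ or has trivial centre. Then $\cO_\Gamma(M)$ admits a fibred coarse embedding into an $L_p$-space if and only if $\Gamma$ acts freely on $M$ and properly on an $L_p$-space.
\item[(2)] Assume that $M$ has non-zero Euler characteristic. Then $\cO_\Gamma(M)$ admits a fibred coarse embedding into an $L_p$-space if and only if $\Gamma$ is virtually abelian.
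\end{itemize}
\end{corollary}

\begin{proof}
(1) If $N$ is virtually abelian, its closure is a virtually abelian normal subgroup of the connected compact group $G$, and so it is central. In the transitive case, a central element with a fixed point is trivial. Thus $N=\{e\}$ in both cases.

(2) By the Lefschetz fixed point theorem every element of $G^0$ has a fixed point, so $N$ has finite index in $\Gamma$. Finitely generated virtually abelian groups act properly on $L_p$-spaces.
\end{proof}

We illustrate the possible behaviours by examples.

Firstly, let $\mathbb F_2\leq\mathrm{SU}(2)$ be a free subgroup and let $\Z$ act on $S^2$ by an irrational rotation. The product action of $\mathbb F_2\times\Z$ on $S^3\times S^2$ has points with infinite stabilizer, and $N=\Z$. Its warped cone admits a fibred coarse embedding into an $L_p$-space for every $p$. The same is true for $\mathbb F_2\times D_\infty$ acting on $S^3\times S^1$, where $D_\infty\leq\mathrm O(2)$ is infinite dihedral. This action is minimal and is not free.

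Secondly, let $\mathbb F_2\leq\mathrm{SO}(3)$ be a free subgroup with algebraic entries. On $S^2$ all its orbits are dense, all but countably many are free, and the stabilizers are cyclic. By Corollary \ref{cor}, $\cO_{\mathbb F_2}(S^2)$ has no fibred coarse embedding into any $L_p$-space. So \cite[Theorem 3.2]{WW} does not hold with only a dense free orbit. Its applications to free actions, including \cite[Theorem 5.1]{WW}, are not affected.

Thirdly, all countable subgroups of $\mathrm{SO}(3)$ have the Haagerup property \cite{GHW,Corn}, and their stabilizers on $S^2$ are abelian. By Theorem \ref{main}(3), $\cO_\Gamma(S^2)$ is asymptotically embeddable for {\em every} finitely generated $\Gamma\leq\mathrm{SO}(3)$. By Theorem \ref{asuff}, the same holds for every finitely generated subgroup with the Haagerup property of a compact connected Lie group, acting on the quotient by a maximal torus.

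We do not know whether parts (2) and (4) of Theorem \ref{main} hold without their hypotheses on $\Gamma$. By the proofs above, both would follow from the conjecture that every finite family generating a dense subgroup of a compact connected semisimple Lie group has a spectral gap; see \cite{BdS} for simple groups. An unconditional form of (2) would show in particular that $\cO_\Gamma(S^2)$ is never coarsely embeddable into Hilbert space for dense $\Gamma\leq\mathrm{SO}(3)$. To our knowledge even this is open.

\section{Applications to higher index problems}

Asymptotic embeddings are enough for the index theoretic consequences that motivated fibred coarse embeddings.

\begin{theorem}[\cite{Will}]\label{willett}
Let $X$ be a coarse disjoint union of finite connected graphs of uniformly bounded degree, with diameters tending to infinity. If $X$ is asymptotically embeddable into Hilbert space, then its maximal coarse assembly map is an isomorphism and its coarse assembly map is injective.
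\end{theorem}

\begin{corollary}
Let $\Gamma$ be a finitely generated group of isometries of a closed connected Riemannian manifold $M$ of positive dimension. Suppose that $\Gamma$ has the Haagerup property and that all stabilizers are amenable. If $t_{n+1}-t_n\to\infty$, then the maximal coarse Baum--Connes conjecture and the coarse Novikov conjecture hold for the union of level sets $\bigcup_nt_nM\subset\cO_\Gamma(M)$. In particular, this applies to every finitely generated group of rotations of $S^2$.
\end{corollary}

\begin{proof}
Choose a maximal $1$-separated subset of each level set, and join points at distance at most $3$. These graphs are connected and have uniformly bounded degree, and their sizes tend to infinity. Their path metrics are uniformly bi-Lipschitz equivalent to $\delta$. Their coarse disjoint union is coarsely equivalent to $\bigcup_nt_nM$, and it is asymptotically embeddable by Theorem \ref{asuff}. Now apply Theorem \ref{willett}.
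\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} H. Araki and S. Yamagami. An inequality for Hilbert--Schmidt norm. Comm. Math. Phys. 81 (1981), 89--96.

\bibitem{Arnt} S. Arnt. Fibred coarse embeddability of box spaces and proper isometric affine actions on $L^p$ spaces. Bull. Belg. Math. Soc. Simon Stevin 23 (2016), 21--32.

\bibitem{BFGM} U. Bader, A. Furman, T. Gelander and N. Monod. Property (T) and rigidity for actions on Banach spaces. Acta Math. 198 (2007), 57--105.

\bibitem{BdS} Y. Benoist and N. de Saxc\'e. A spectral gap theorem in simple Lie groups. Invent. Math. 205 (2016), 337--361.

\bibitem{BG} J. Bourgain and A. Gamburd. On the spectral gap for finitely-generated subgroups of $\mathrm{SU}(2)$. Invent. Math. 171 (2008), 83--121.

\bibitem{CWW} X. Chen, Q. Wang and X. Wang. Characterization of the Haagerup property by fibred coarse embedding into Hilbert space. Bull. Lond. Math. Soc. 45 (2013), 1091--1099.

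\bibitem{CWY} X. Chen, Q. Wang and G. Yu. The maximal coarse Baum--Connes conjecture for spaces which admit a fibred coarse embedding into Hilbert space. Adv. Math. 249 (2013), 88--130.

\bibitem{Corn} Y. de Cornulier. Kazhdan and Haagerup properties in algebraic groups over local fields. J. Lie Theory 16 (2006), 67--82.

\bibitem{GHW} E. Guentner, N. Higson and S. Weinberger. The Novikov conjecture for linear groups. Publ. Math. Inst. Hautes \'Etudes Sci. 101 (2005), 243--268.

\bibitem{HdS} W. He and N. de Saxc\'e. Sum-product for real Lie groups. J. Eur. Math. Soc. 23 (2021), 2127--2151. arXiv:1806.06375.

\bibitem{Mostow} G. D. Mostow. Equivariant embeddings in Euclidean space. Ann. of Math. 65 (1957), 432--446.

\bibitem{NS} P. W. Nowak and D. Sawicki. Warped cones and spectral gaps. Proc. Amer. Math. Soc. 145 (2017), 817--823.

\bibitem{Rag} M. S. Raghunathan. Discrete subgroups of Lie groups. Springer, 1972.

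\bibitem{Roe} J. Roe. Warped cones and property A. Geom. Topol. 9 (2005), 163--178.

\bibitem{SW} D. Sawicki and J. Wu. Straightening warped cones. J. Topol. Anal. 13 (2021), 933--957. arXiv:1705.06725.

\bibitem{Tits} J. Tits. Free subgroups in linear groups. J. Algebra 20 (1972), 250--270.

\bibitem{Vig1} F. Vigolo. Measure expanding actions, expanders and warped cones. Trans. Amer. Math. Soc. 371 (2019), 1951--1979.

\bibitem{Vig2} F. Vigolo. Discrete fundamental groups of warped cones and expanders. Math. Ann. 373 (2019), 355--396.

\bibitem{WW} Q. Wang and Z. Wang. Warped cones and proper affine isometric actions of discrete groups on Banach spaces. arXiv:1705.08090, 2017.

\bibitem{Will} R. Willett. Random graphs, weak coarse embeddings, and higher index theory. J. Topol. Anal. 7 (2015), 361--388.

\end{thebibliography}
\end{document}
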